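\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Well-posedness of the stationary Wigner equation with inflow data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the stationary Wigner equation in a slab, with inflow boundary conditions and no cutoff of small velocities, is well-posed in $L^2$. For bounded potentials that approach constants at $\pm\infty$, the answer is decided by the bias, that is, the difference of these constants. If the bias is nonzero, all $L^2$ data give a unique solution, and the standard discrete-velocity scheme converges to it. If the bias is zero and the potential is not constant, solutions exist only for data in a proper closed subspace. The proof propagates the even and odd parts of the solution in opposite directions, makes the resulting boundary equation coercive by a damping of finite rank, and then removes the damping.
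\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stationary Wigner equation with inflow boundary conditions:
\begin{equation}\label{eq:W}
\begin{aligned}
 v\partial_x f-\Theta[V]f&=0, && x\in(0,L),\ v\in\R,\\
 f(0,v)&=\phi(v), && v>0,\\
 f(L,v)&=\phi(v), && v<0.
\end{aligned}
\end{equation}
Here $V:\R\to\R$ is a given potential and
\begin{equation}\label{eq:Theta}
 \Theta[V]f(x,v)=\frac{i}{2\pi}\iint U(x,y)f(x,v')e^{i(v-v')y}\ud v'\ud y,
 \qquad U(x,y)=V\Big(x+\frac y2\Big)-V\Big(x-\frac y2\Big).
\end{equation}
Since the work of Frensley \cite{Fre}, \eqref{eq:W} has been a standard model for quantum transport between two contacts, for example in resonant tunneling diodes. The difference $\Delta=V(+\infty)-V(-\infty)$ is the applied bias.

Whether \eqref{eq:W} is well-posed is a long-standing question. The operator $\Theta[V]$ is skew-adjoint, so the equation has no dissipation, and it degenerates at $v=0$. The time-dependent problem is well-posed \cite{MR}, and so is the stationary problem with an absorption term. Without absorption, Arnold, Lange and Zweifel \cite{ALZ} proved unique solvability of discrete-velocity models that avoid $v=0$. They found the model overdetermined when $0$ is one of the velocities. Barletti and Zweifel \cite{BZ} used parity to reduce \eqref{eq:W} to two initial value problems, after cutting off small velocities.

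Without a cutoff, R.~Li, T.~Lu and Z.~Sun \cite{RLS17} proved well-posedness of the initial value problem for the even part and uniqueness for the odd part. They work with a Wigner kernel that is regular at $v=0$, which excludes a bias. The paradoxical behavior of symmetric potentials is discussed in \cite{TGR,RLS14}, and non-uniqueness among more singular solutions in \cite{RDIR}. To our knowledge, existence for the continuous problem with general data has remained open.

We have two goals: to settle this question for potentials with limits at $\pm\infty$, and to identify the limit of the usual approximations. We prove that \eqref{eq:W} is well-posed in $L^2$ \emph{if and only if $\Delta\ne0$ or $V$ is constant}. No smallness or smoothness of $V$ is needed. When $\Delta=0$, the data must satisfy linear constraints. There are infinitely many of them if $V$ is nonconstant but constant outside a bounded interval. When $\Delta\neq0$, both the absorbing problem and the discrete-velocity model converge to the solution of \eqref{eq:W}, and the Wigner--Poisson system is solvable for small data.

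Our argument shares an even-odd splitting with the one that Q.~Li, J.~Lu and W.~Sun \cite{LLS} developed for half-space kinetic equations. They treat the even and odd parts differently, following Egger and Schlottbom \cite{ES}. They add a damping of finite rank, following \cite{UYY,Gol}. They then recover the undamped solution from a finite linear system, which is nonsingular by uniqueness. We solve an equation for the boundary trace by the Fredholm alternative, written constructively in the form of their last two steps.

In \cite{LLS} the coercivity comes from the collision operator, and \eqref{eq:W} has none. Two new observations replace it. First, a bias makes the odd part well-posed in one direction of $x$ and the even part in the \emph{opposite} direction, whereas \cite{BZ,RLS17} propagate both from the same end. Second, the round trip through the slab is accretive in the unweighted space $L^2(\mathrm dv)$, up to a compact operator. The second fact does not follow from conservation of flux, which gives no $L^2$ control near $v=0$.

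We do not treat potentials without limits at infinity, such as periodic ones. We also do not claim that the solution is the Wigner transform of a positive density matrix.

Section 2 contains the assumptions, the main theorems and the even-odd formulation. Section 3 proves the results on well-posedness. Section 4 treats the two approximations, and Section 5 the Wigner--Poisson system.

\section{Wigner Operator and Basic Setting}

\subsection{Assumptions and main results}
We make two assumptions on the potential.
\begin{enumerate}
\item[(A1)] $V\in L^\infty(\R)$ is real-valued.
\item[(A2)] There are constants $V_\pm$ such that
\[
 \int_0^\infty(1+t)\big(|V(t)-V_+|^2+|V(-t)-V_-|^2\big)\ud t<\infty .
\]
\end{enumerate}
We set $\Delta=V_+-V_-$. The main example is a bounded potential on $[0,L]$, possibly discontinuous, extended by a constant into each contact.

For each $x$, the operator $\Theta=\Theta[V]$ is the Fourier multiplier $iU(x,\cdot)$. It is real, skew-adjoint and bounded on $L^2(\R)$, with norm at most $2\|V\|_\infty$. We work with real-valued $f$ and $\phi$.

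A \emph{solution} is a function $f\in L^2((0,L)\times\R)$ that satisfies $v\partial_xf=\Theta f$ in distributions and takes the inflow values in \eqref{eq:W}. The traces are defined because $f(\cdot,v)\in H^1(0,L)$ for a.e.\ $v$. We write $f_{\rm out}(v)=f(L,v)$ for $v>0$ and $f_{\rm out}(v)=f(0,v)$ for $v<0$.

\begin{thm}[Nonzero bias]\label{thm:bias}
Assume (A1)--(A2) and $\Delta\ne0$. For every $\phi\in L^2(\R)$, problem \eqref{eq:W} has exactly one solution. It belongs to $C([0,L];L^2(\R))$, and
\[
 \sup_{0\le x\le L}\|f(x)\|_{L^2}\le C(V,L)\|\phi\|_{L^2},\qquad
 \int|v|f_{\rm out}^2\ud v=\int|v|\phi^2\ud v .
\]
\end{thm}

\begin{thm}[Zero bias]\label{thm:zero}
Assume (A1)--(A2) and $\Delta=0$. Problem \eqref{eq:W} has at most one solution. The data $\phi\in L^2(\R)$ for which it has one form a closed subspace $\mathcal D$.

(a) $\mathcal D=L^2(\R)$ if and only if $V$ is constant. In particular, for every nonconstant $V$ there is $\phi\in C_c^\infty(\R\setminus\{0\})$ with no solution.

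(b) If $V$ is nonconstant and $V-V_+$ has compact support, then $\mathcal D$ has infinite codimension.
\end{thm}

The substitution $(x,v)\mapsto(L-x,-v)$, $V\mapsto V(L-\cdot)$ preserves the form of \eqref{eq:W} and changes the sign of $\Delta$. From now on we therefore assume
\[
 \Delta=-a,\qquad a\ge0 .
\]

The second identity in Theorem \ref{thm:bias} holds for any solution. Indeed, for a.e.\ $v$,
\[
 v\big(f(L,v)^2-f(0,v)^2\big)=2\int_0^Lf\,\Theta f\ud x .
\]
The right side is integrable in $v$ and has integral zero. Hence
\begin{equation}\label{eq:flux}
 \int|v|\big(f_{\rm out}^2-\phi^2\big)\ud v=0 .
\end{equation}

\subsection{Even-odd formulation}
Let $H=L^2(0,\infty)$, with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$. The cosine and sine transforms
\[
 \Cc g(y)=\sqrt{\tfrac2\pi}\int_0^\infty g(v)\cos(vy)\ud v,\qquad
 \Ss g(y)=\sqrt{\tfrac2\pi}\int_0^\infty g(v)\sin(vy)\ud v
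\]
are self-adjoint isometric involutions of $H$. We regard $f^\pm(x,v)=\frac12(f(x,v)\pm f(x,-v))$ as functions of $v>0$. Since $U$ is odd in $y$, the equation splits into
\begin{equation}\label{eq:split}
 v\partial_xf^+=-\Ss U\Cc f^+,\qquad v\partial_xf^-=\Cc U\Ss f^- .
\end{equation}
The two parts are coupled only through the boundary conditions
\begin{equation}\label{eq:bc}
 f^+(0)+f^-(0)=\phi_0,\qquad f^+(L)-f^-(L)=\phi_L,
\end{equation}
where $\phi_0(v)=\phi(v)$ and $\phi_L(v)=\phi(-v)$ for $v>0$.

Put $e=\Cc f^+$ and $o=\Ss f^-$. We have $v\Ss\psi=\Cc\psi'$ for $\psi\in H_0^1(0,\infty)$, and $v\Cc\psi=-\Ss\psi'$ for $\psi\in H^1(0,\infty)$. In each case the transforms of these $\psi$ fill $L^2((1+v^2)\mathrm dv)$. Thus \eqref{eq:split} is equivalent to
\begin{align}
 \frac{\mathrm d}{\mathrm dx}\ip e{\psi'}&=-\ip{Ue}\psi\quad\text{for all }\psi\in H_0^1(0,\infty),\label{eq:even}\\
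 \frac{\mathrm d}{\mathrm dx}\ip o{\psi'}&=-\ip{Uo}\psi\quad\text{for all }\psi\in H^1(0,\infty).\label{eq:odd}
\end{align}
Since $vf/(1+|v|)\in H^1(0,L;L^2(\R))$, the endpoint values of $\ip e{\psi'}$ and $\ip o{\psi'}$ are those given by the traces of $f$.

For $y>0$ write $U=-a+q$. By (A1)--(A2), the map $x\mapsto q(x,\cdot)$ is continuous from $[0,L]$ to $L^2((1+y)\mathrm dy)$. Define
\[
 Jg(y)=\int_0^yg(y')\ud y',\qquad N(x)g(y)=\int_y^\infty q(x,y')g(y')\ud y' .
\]
The operator $N(x)$ is Hilbert--Schmidt on $H$, with norm $\|\sqrt y\,q(x)\|$, and it is continuous in $x$. For $g,w\in H$,
\begin{equation}\label{eq:N}
 J(qg)=\ip qg\,\mathbf 1-Ng,\qquad \ip{Ng}w=\ip g{qJw},
\end{equation}
where $\mathbf 1$ is the constant function. Note that $\mathbf 1\notin H$.

\subsection{The reference semigroup}
Let
\[
 \Ll g(v)=\sqrt{\tfrac2\pi}\int_0^\infty g(y)e^{ivy}\ud y,\qquad \operatorname{Im}v\ge0 .
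\]
For $v>0$ we have $\Ll g=\Cc g+i\Ss g$. By the Paley--Wiener theorem, $\Ll$ maps $H$ onto the functions $F$ in the Hardy space of the upper half-plane with $F(-v)=\overline{F(v)}$ for real $v$. Moreover $\int_\R|\Ll g|^2\ud v=4\|g\|^2$.

For $t\ge0$ the function $e^{-it/v}$ is bounded and analytic in the upper half-plane, and has modulus one on the real line. Hence
\begin{equation}\label{eq:T}
 \Ll\,T(t)g=e^{-it/v}\Ll g
\end{equation}
defines a strongly continuous semigroup of isometries of $H$. Since $\Ll Jg=(i/v)\Ll g$, its generator is $-J$, with domain $D(J)=\{\psi':\psi\in H_0^1(0,\infty)\}$.

When $a>0$, the source $\mathbf 1$ produces a response in $H$. For $b\in L^2(0,L)$ define $B_xb$ by
\begin{equation}\label{eq:B}
 \Ll B_xb(v)=\sqrt{\tfrac2\pi}\,\frac iv\int_0^xe^{-ia(x-x')/v}b(x')\ud x' .
\end{equation}
The integral is a Hardy function of $t=-1/v$, and $G(t)\mapsto G(-1/v)/v$ is a unitary map of the Hardy space. So $B_xb\in H$, and Plancherel's theorem in $t$ gives
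\begin{equation}\label{eq:Bnorm}
 \|B_xb\|^2=\frac1a\int_0^xb^2\ud x' .
\end{equation}
Continuity of translations in $L^2$ shows in the same way that $x\mapsto B_xb$ is continuous in $H$. Identity \eqref{eq:Bnorm} is where the bias is used.

\section{Well-posedness}

We first solve the even and odd equations separately. This reduces \eqref{eq:W} to an equation for $f^-(0)$, which we solve with damping and then without it.

\subsection{Evolution of the even and odd parts}

\begin{lem}\label{lem:forms}
Let $a\ge0$ and $e,o\in L^2(0,L;H)$.

(a) The function $o$ satisfies \eqref{eq:odd} if and only if
\begin{equation}\label{eq:oddODE}
 \partial_xo=J(Uo)\quad\text{in }L^2((0,L)\times(0,Y))\text{ for every }Y>0 .
\end{equation}
The restriction of $o$ to $y<Y$ is determined by that of $o(0)$.

(b) Let $e_L\in H$. The function $e$ satisfies \eqref{eq:even} with final value $e_L$ if and only if
\begin{equation}\label{eq:evenD}
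 e(x)=T(a(L-x))^*e_L+\int_x^LT(a(x'-x))^*N(x')e(x')\ud x' .
\end{equation}

(c) Problem \eqref{eq:W} has at most one solution.
\end{lem}

\begin{proof}
(a) Take $\psi(y)=\int_y^\infty w$ with $w\in H$ of bounded support. Then \eqref{eq:odd} reads $\frac{\mathrm d}{\mathrm dx}\ip ow=\ip{J(Uo)}w$. These $\psi$ are dense in $H^1(0,\infty)$, which gives the equivalence. The last claim holds because $JU(x)$ is uniformly bounded on $L^2(0,Y)$.

(b) With $w=\psi'$ and \eqref{eq:N}, equation \eqref{eq:even} becomes
\[
 \frac{\mathrm d}{\mathrm dx}\ip ew=a\ip e{Jw}-\ip{Ne}w,\qquad w\in D(J).
\]
In particular $e\in H^1(0,L;D(J)')$. For $w\in D(J^2)$ the product rule gives
\[
 \frac{\mathrm d}{\mathrm dx'}\ip{e(x')}{T(a(x'-x))w}=-\ip{N(x')e(x')}{T(a(x'-x))w}.
\]
Integration over $(x,L)$ and the density of $D(J^2)$ yield \eqref{eq:evenD}. The converse follows by pairing \eqref{eq:evenD} with $w\in D(J)$ and differentiating. This is the usual equivalence of weak and mild solutions \cite{Ball}.

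(c) If $\phi=0$, then $f_{\rm out}=0$ by \eqref{eq:flux}. So $o(0)=0$ and $e(L)=0$. Part (a) gives $o=0$, and Gronwall's inequality in \eqref{eq:evenD} gives $e=0$.
\end{proof}

\begin{prop}[Propagators]\label{prop:prop}
Let $a>0$ and $o_0,e_L\in H$. Equation \eqref{eq:odd} has a unique solution $o\in C([0,L];H)$ with $o(0)=o_0$. Equation \eqref{eq:even} has a unique solution $e\in C([0,L];H)$ with $e(L)=e_L$. They satisfy
\begin{equation}\label{eq:propbound}
 \sup_x\|o(x)\|\le C\|o_0\|,\qquad \sup_x\|e(x)\|\le C\|e_L\|,
\end{equation}
and the same constant serves on every subinterval of $[0,L]$. The maps
\[
 o_0\mapsto o(L)-T(aL)o_0,\qquad e_L\mapsto e(0)-T(aL)^*e_L
\]
are compact.
\end{prop}

\begin{proof}
For the even part we use \eqref{eq:evenD}. For the odd part consider
\begin{equation}\label{eq:oddD}
 o(x)=T(ax)o_0+B_x\ip qo-\int_0^xT(a(x-x'))N(x')o(x')\ud x' .
\end{equation}
By \eqref{eq:Bnorm}, the squared norm of the last two terms is at most $C\int_0^x\|o\|^2$. The integral in \eqref{eq:evenD} obeys the analogous bound on $(x,L)$. Picard iteration therefore solves both equations in $C([0,L];H)$ and gives \eqref{eq:propbound}.

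Apply $\Ll$ to \eqref{eq:oddD} at a point with $\operatorname{Im}v>0$. Since $\Ll\mathbf 1=\sqrt{2/\pi}\,i/v$, formulas \eqref{eq:N}, \eqref{eq:T} and \eqref{eq:B} give
\[
 \partial_x\Ll o=-\frac{ia}v\Ll o+\Ll J(qo)=\Ll J(Uo).
\]
The Laplace transform is injective, so \eqref{eq:oddODE} holds. Uniqueness follows from Lemma \ref{lem:forms}.

Now let $o_0$ run through a sequence tending weakly to zero. Then $o(x)$ is uniformly bounded and tends weakly to zero for each $x$. Hence $\ip{q(x)}{o(x)}\to0$ and $\|N(x)o(x)\|\to0$. By dominated convergence and \eqref{eq:Bnorm}, the last two terms of \eqref{eq:oddD} tend to zero in norm. The same argument applies to \eqref{eq:evenD}.
\end{proof}

In the velocity variable we obtain bounded operators on $H$,
\[
 \Phi:f^-(0)\mapsto f^-(L),\qquad \Psi:f^+(L)\mapsto f^+(0).
\]
They differ by compact operators from
\[
 \Phi_0=\Ss\,T(aL)\,\Ss,\qquad\Psi_0=\Cc\,T(aL)^*\,\Cc .
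\]
Let $g=f^-(0)$. The boundary conditions \eqref{eq:bc} hold if and only if $f^+(L)=\phi_L+\Phi g$ and
\begin{equation}\label{eq:M}
 Mg=\phi_0-\Psi\phi_L,\qquad M=\Id+\Psi\Phi .
\end{equation}

\subsection{Solution of the damped equation}
The main estimate concerns the reference operators.

\begin{prop}[Accretivity of the round trip]\label{prop:acc}
For all $g\in H$ we have $\ip{\Psi_0\Phi_0g}g\ge0$.
\end{prop}

\begin{proof}
Let $\tau=aL$. Taking real and imaginary parts in \eqref{eq:T} gives
\[
 \Phi_0=\cos(\tau/v)-\sin(\tau/v)\,\Cc\Ss,\qquad
 \Psi_0^*=\Cc\,T(\tau)\,\Cc=\cos(\tau/v)+\sin(\tau/v)\,\Ss\Cc .
\]
Both operators are isometries. Therefore
\begin{equation}\label{eq:polar}
 2\ip{\Phi_0g}{\Psi_0^*g}=2\|g\|^2-\|\sin(\tau/v)\,\mathcal Kg\|^2,\qquad \mathcal K=\Ss\Cc+\Cc\Ss .
\end{equation}
The kernel of $\Ss e^{-\delta y}\Cc+\Cc e^{-\delta y}\Ss$ is
\[
 \frac2\pi\int_0^\infty e^{-\delta y}\sin((v+w)y)\ud y=\frac2\pi\,\frac{v+w}{(v+w)^2+\delta^2}.
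\]
Letting $\delta\to0$, we find that $\mathcal K$ is a multiple of Carleman's operator:
\[
 \mathcal Kg(v)=\frac2\pi\int_0^\infty\frac{g(w)}{v+w}\ud w .
\]
We apply Schur's test. Since $\int_0^\infty w^{-1/2}(v+w)^{-1}\ud w=\pi v^{-1/2}$, the Cauchy--Schwarz inequality gives
\[
 |\mathcal Kg(v)|^2\le\frac4\pi\int_0^\infty\sqrt{\frac wv}\,\frac{g(w)^2}{v+w}\ud w .
\]
Multiply by $\sin^2(\tau/v)$, integrate in $v$, and substitute $s=w/v$. With $k(s)=s^{-1/2}(1+s)^{-1}$ this yields
\[
 \|\sin(\tau/v)\,\mathcal Kg\|^2\le\frac4\pi\int_0^\infty g(w)^2\int_0^\infty\frac{1-\cos(2\tau s/w)}2\,k(s)\ud s\ud w .
\]
The function $k$ has integral $\pi$. It is a product of completely monotone functions, and so a positive superposition of exponentials $e^{-ps}$. Each of these has the positive cosine transform $p/(p^2+c^2)$. Thus $\int_0^\infty k(s)\cos(cs)\ud s\ge0$ for all $c$, and the inner integral above is at most $\pi/2$. We conclude that $\|\sin(\tau/v)\mathcal Kg\|^2\le2\|g\|^2$, and \eqref{eq:polar} finishes the proof.
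\end{proof}

The operator $R=\Psi\Phi-\Psi_0\Phi_0$ is compact. Choose an orthogonal projection $P$ of finite rank with $\|R(\Id-P)\|\le\frac14$. Define the damped operator
\[
 M_d=M+\alpha P,\qquad\alpha=\|R\|^2 .
\]

\begin{prop}[Well-posedness of the damped equation]
We have $\ip{M_dg}g\ge\frac12\|g\|^2$ for all $g\in H$. Hence $M_d$ is invertible and $\|M_d^{-1}\|\le2$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:acc},
\[
 \ip{M_dg}g\ge\|g\|^2-\tfrac14\|g\|^2-\|R\|\,\|Pg\|\,\|g\|+\alpha\|Pg\|^2\ge\tfrac12\|g\|^2 .
\]
The rest is the Lax--Milgram lemma.
\end{proof}

\subsection{Recovery of the undamped solution}
On the finite-dimensional range of $P$, define
\[
 \mathsf C=\Id-\alpha PM_d^{-1}.
\]

\begin{lem}
The matrix $\mathsf C$ is nonsingular.
\end{lem}

\begin{proof}
Suppose $\mathsf C\eta=0$ and set $g=\alpha M_d^{-1}\eta$. Then $Pg=\eta$, so $Mg=\alpha\eta-\alpha Pg=0$. By \eqref{eq:M}, $g$ is the trace $f^-(0)$ of a solution of \eqref{eq:W} with $\phi=0$. Lemma \ref{lem:forms}(c) gives $g=0$, and hence $\eta=0$.
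\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
Let $r=\phi_0-\Psi\phi_L$, and set
\[
 \eta=\mathsf C^{-1}PM_d^{-1}r,\qquad g=M_d^{-1}(r+\alpha\eta).
\]
Then $Pg=\mathsf C\eta+\alpha PM_d^{-1}\eta=\eta$. So $Mg=r$, and $\|g\|\le C\|\phi\|_{L^2}$. Propagate $f^-$ forward from $f^-(0)=g$, and $f^+$ backward from $f^+(L)=\phi_L+\Phi g$. By Proposition \ref{prop:prop} and \eqref{eq:M}, this gives a solution in $C([0,L];L^2(\R))$ with the stated bound. Uniqueness is Lemma \ref{lem:forms}(c), and the flux identity is \eqref{eq:flux}.
\end{proof}

\subsection{The case of zero bias}
When $a=0$, the term $\ip qo\mathbf 1$ in \eqref{eq:N} can no longer be absorbed, and it has to vanish.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Uniqueness is Lemma \ref{lem:forms}(c). Let $G(x)$ solve $G'=-NG$ with $G(0)=\Id$. Each $G(x)$ is invertible, and $G(x)-\Id$ is compact.

We first describe all $L^2$ solutions of \eqref{eq:split}. Since $D(J)$ is dense, \eqref{eq:even} says that $\partial_xe=-Ne$ in $H$. Thus $e=G(x)e_0$ with $e_0\in H$. By \eqref{eq:oddODE} and \eqref{eq:N}, the odd equation is
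\[
 \partial_xo=\ip qo\,\mathbf 1-No .
\]
Integrate this against $\zeta\in C_c^\infty(0,L)$. All terms belong to $H$, except possibly the multiple of $\mathbf 1$, which must therefore be zero. So $\ip qo=0$ for a.e.\ $x$, and $o=G(x)o_0$ with $o_0$ in the closed subspace
\[
 Z=\{\rho\in H:\ \ip{q(x)}{G(x)\rho}=0\text{ for all }x\in[0,L]\}.
\]
Conversely, every $o_0\in Z$ gives an odd solution.

By \eqref{eq:bc}, it follows that $\mathcal D=\Lambda(H\times Z)$, where
\[
 \Lambda(e_0,o_0)=\big(\Cc e_0+\Ss o_0,\ \Cc G(L)e_0-\Ss G(L)o_0\big).
\]
On $H\times H$, the map $\Lambda$ is a compact perturbation of an isomorphism, so it is Fredholm of index zero. Hence $\mathcal D$ is closed. By uniqueness, $\ker\Lambda$ meets $H\times Z$ only at zero. Therefore
\[
 \operatorname{codim}\mathcal D=\operatorname{codim}\operatorname{Ran}\Lambda+\operatorname{codim}Z-\dim\ker\Lambda=\operatorname{codim}Z .
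\]

(a) Since $G(x)$ is invertible, $Z=H$ if and only if $q(x,\cdot)=0$ for all $x\in[0,L]$. This says that $V$ is symmetric about every point of $[0,L]$. Composing two such reflections shows that every sufficiently small number is a period of $V$, so $V$ is constant. The converse is clear. The last claim in (a) holds because $\mathcal D$ is closed and $C_c^\infty(\R\setminus\{0\})$ is dense in $L^2(\R)$.

(b) Let $[x_-,x_+]$ be the convex hull of the essential support of $V-V_+$. For $x\neq\frac12(x_-+x_+)$, the essential support of $q(x,\cdot)$ has right endpoint
\[
 y(x)=2\max(x_+-x,\ x-x_-).
\]
Fix $Y>\max_{[0,L]}y(x)$. Let $\widetilde G(x)$ be the propagator of $\partial_xo=J(qo)$ on $L^2(0,Y)$, and set $k_x=\widetilde G(x)^*q(x)$. If $\rho\in Z$, then $G(x)\rho$ solves \eqref{eq:oddODE}, so it agrees with $\widetilde G(x)\rho$ on $(0,Y)$. Hence every $k_x$, extended by zero, is orthogonal to $Z$.

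For each $y_0\in(0,Y)$, the generator $Jq$ preserves $L^2(y_0,Y)$. So do $\widetilde G(x)$ and its inverse, and their adjoints preserve $L^2(0,y_0)$. It follows that the support of $k_x$ also has right endpoint $y(x)$. Functions whose supports have distinct right endpoints are linearly independent, and $y(x)$ takes infinitely many values. Thus $\operatorname{codim}Z=\infty$.
\end{proof}

\section{Absorbing and Discrete-Velocity Approximations}

\subsection{Vanishing absorption}
The operator $v\partial_x$ with zero inflow is maximal accretive on $L^2((0,L)\times\R)$, and $\Theta$ is bounded and skew-adjoint. So for $\varepsilon>0$ and $\phi\in L^2(\R)$, the equation
\[
 \varepsilon f_\varepsilon+v\partial_xf_\varepsilon-\Theta f_\varepsilon=0
\]
has a unique $L^2$ solution with inflow $\phi$. To see this, solve for $f_\varepsilon-\phi$.

\begin{prop}
Assume (A1)--(A2). If \eqref{eq:W} has a solution $f$, in particular if $\Delta\ne0$, then $f_\varepsilon\to f$ in $L^2((0,L)\times\R)$ as $\varepsilon\to0$. Otherwise $\|f_\varepsilon\|_{L^2}\to\infty$.
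\end{prop}

\begin{proof}
Suppose $f_\varepsilon$ is bounded along a sequence $\varepsilon\to0$. Then so is $v\partial_xf_\varepsilon$, and any weak limit solves \eqref{eq:W}. This proves the second claim.

If $f$ exists, then $d=f_\varepsilon-f$ has zero inflow and satisfies $(\varepsilon+v\partial_x-\Theta)d=-\varepsilon f$. Accretivity gives
\[
 \|d\|_{L^2}^2\le-\iint fd\ud v\ud x .
\]
So $d$ is bounded, and it tends weakly to zero by uniqueness. The same inequality then gives convergence in norm.
\end{proof}

\subsection{The discrete-velocity scheme}
For $0<h\le1$ let $v_j=(j+\frac12)h$, $j\in\mathbb Z$, and $Y=\pi/h$. The standard velocity discretization, which is of the type studied in \cite{Fre,ALZ}, is
\begin{equation}\label{eq:dvm}
 v_j\partial_xf_j=h\sum_{k\in\mathbb Z}W_h(x,v_j-v_k)f_k,\qquad
 W_h(x,v)=\frac i{2\pi}\int_{-Y}^YU(x,y)e^{ivy}\ud y .
\end{equation}
We identify a sequence $(f_j)$ with the step function equal to $f_j$ on $(jh,(j+1)h)$. The inflow data are $\Pi_h\phi$, where $\Pi_h$ takes averages over these cells.

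\begin{thm}\label{thm:dvm}
Assume (A1)--(A2), $\Delta\ne0$ and $(1+|v|)\phi\in L^2(\R)$. Then \eqref{eq:dvm} has a unique solution $f_h\in C([0,L];L^2(|v|\mathrm dv))$ with inflow $\Pi_h\phi$. If $f$ is the solution of \eqref{eq:W}, then
\[
 \lim_{h\to0}\ \sup_{0\le x\le L}\int|v|\,|f_h(x,v)-f(x,v)|^2\ud v=0 .
\]
\end{thm}

Solvability for fixed $h$ is due to \cite{ALZ}. The new assertion is the convergence.

\begin{proof}
Let $H_h\subset H$ be the space of step functions, and let $\bar v$ be the step function with values $v_j$. Put $\|g\|_\flat^2=\int_0^\infty vg^2\ud v$. On $H_h$ this equals $\ip{\bar vg}g$.

\emph{Step 1: relation with the continuous propagators.} Define $\Cc_h,\Ss_h:L^2(0,Y)\to H_h$ by
\[
 (\Cc_h\rho)_j=\sqrt{\tfrac2\pi}\int_0^Y\rho\cos(v_jy)\ud y,\qquad
 (\Ss_h\rho)_j=\sqrt{\tfrac2\pi}\int_0^Y\rho\sin(v_jy)\ud y .
\]
Both maps are unitary, because $\{\cos v_jy\}_{j\ge0}$ and $\{\sin v_jy\}_{j\ge0}$ are orthogonal bases of $L^2(0,Y)$. As in \eqref{eq:split}, the scheme splits into
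\begin{equation}\label{eq:dsplit}
 \bar v\partial_xf^+=-\Ss_hU\Cc_h^{-1}f^+,\qquad\bar v\partial_xf^-=\Cc_hU\Ss_h^{-1}f^- .
\end{equation}
Set $e=\Cc_h^{-1}f^+$ and $o=\Ss_h^{-1}f^-$. Since $\cos(v_jY)=0$, integration by parts turns \eqref{eq:dsplit} into
\[
 \partial_xe=-\int_y^YUe\ud y',\qquad\partial_xo=J(Uo),\qquad 0<y<Y .
\]
Thus $e$, extended by zero, solves \eqref{eq:even}. By Lemma \ref{lem:forms}(a), $o$ is the restriction to $(0,Y)$ of the solution of \eqref{eq:odd} whose initial value is $o(0)$ extended by zero.

For $x_1<x_2$, let $\Phi_h:f^-(x_1)\mapsto f^-(x_2)$ and $\Psi_h:f^+(x_2)\mapsto f^+(x_1)$ be the discrete propagators. By Proposition \ref{prop:prop}, they are bounded on $H_h$ uniformly in $h$, $x_1$ and $x_2$.

\emph{Step 2: stability.} By \eqref{eq:dsplit}, the quantity $\ip{f^+}{\bar vf^-}$ is independent of $x$ whenever $\bar vf^-$ or $\bar vf^+$ is in $H_h$. Hence
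\[
 \bar v\,\Phi_h\bar v^{-1}=\Psi_h^*,\qquad\bar v\,\Psi_h\bar v^{-1}=\Phi_h^* .
\]
So both propagators are uniformly bounded in the norm $\|\bar v\,\cdot\|$ as well. By interpolation they are uniformly bounded in $\|\cdot\|_\flat$, and they are adjoint to each other in the $\flat$ inner product.

For $(x_1,x_2)=(0,L)$ we get $\Id+\Psi_h\Phi_h\ge\Id$ in that inner product. The discrete version of \eqref{eq:M} is therefore uniquely solvable. Every solution $d$ of the scheme with inflow $(d_0,d_L)$ of finite $\flat$ norm satisfies
\begin{equation}\label{eq:stab}
 \sup_x\big(\|d^+(x)\|_\flat+\|d^-(x)\|_\flat\big)\le C\big(\|d_0\|_\flat+\|d_L\|_\flat\big),
\end{equation}
with $C$ independent of $h$.

\emph{Step 3: consistency.} Integrating $v\partial_xf=\Theta f$ from the inflow boundary shows that $vf\in C([0,L];L^2(\R))$. Let $\tilde f_h$ solve \eqref{eq:dsplit} with
\[
 \tilde f_h^-(0)=\Pi_hf^-(0),\qquad\tilde f_h^+(L)=\Pi_hf^+(L).
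\]
Restricting to $(0,Y)$ first, we may regard $\Cc_h$ and $\Ss_h$ as contractions of $H$. On $C_c^\infty(0,\infty)$ they converge to $\Cc$ and $\Ss$, because for small $h$ they sample these Schwartz transforms. So they converge strongly, and uniformly on compact subsets of $H$. It follows that
\[
 \Ss_h^{-1}\tilde f_h^-(0)\to\Ss f^-(0),\qquad\Cc_h^{-1}\tilde f_h^+(L)\to\Cc f^+(L)\qquad\text{in }H .
\]
Step 1 and \eqref{eq:propbound} now give $\tilde f_h^\pm\to f^\pm$ in $C([0,L];H)$.

By \eqref{eq:dsplit}, the functions $v\tilde f_h^\pm$ are bounded in $C([0,L];H)$ uniformly in $h$. Since $\|g\|_\flat^2\le\|g\|\,\|vg\|$, the convergence also holds in the $\flat$ norm, uniformly in $x$. In particular, the inflow of $f_h-\tilde f_h$ tends to zero in that norm. Applying \eqref{eq:stab} to $f_h-\tilde f_h$ completes the proof.
\end{proof}

\section{Application to the Wigner--Poisson System}

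In device models the potential is determined by the density $n=\int f\ud v$ and a doping profile $D\in L^2(0,L)$:
\begin{equation}\label{eq:poisson}
 -V''=n-D\ \text{ on }(0,L),\qquad V=0\ \text{ on }(-\infty,0],\qquad V=\Delta\ \text{ on }[L,\infty),
\end{equation}
with $V$ continuous. Let $V_0$ be the solution of \eqref{eq:poisson} with $n=0$.

\begin{cor}
Let $\Delta\neq0$. There are $\delta,r>0$ with the following property. If $\|\phi\|_{L^1}+\|\phi\|_{L^2}\le\delta$, then the system \eqref{eq:W}, \eqref{eq:poisson} has exactly one solution with $\|V-V_0\|_\infty\le r$. It satisfies $f\in C([0,L];L^1\cap L^2)$.
\end{cor}

\begin{proof}
Consider continuous potentials that agree with $V_0$ outside $(0,L)$. They all have the same bias, and $V\mapsto q$ is Lipschitz from the sup norm to $C([0,L];L^2((1+y)\mathrm dy))$. The integral terms in \eqref{eq:evenD} and \eqref{eq:oddD} are linear in $q$. So the propagators, and hence $M$, are locally Lipschitz in $V$ in operator norm.

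Since $M$ is invertible at $V_0$, there is $r>0$ such that on the ball $\|V-V_0\|_\infty\le r$,
\[
 \sup_x\|f_V\|_{L^2}\le C\delta,\qquad\sup_x\|f_V-f_{\widetilde V}\|_{L^2}\le C\delta\|V-\widetilde V\|_\infty .
\]
Here $f_V$ is the solution of \eqref{eq:W} with potential $V$.

For $|v|>1$ we have
\[
 f_V(x,v)=\phi(v)+\frac1v\int_{x_v}^x\Theta[V]f_V\ud x',
\]
where $x_v=0$ for $v>0$ and $x_v=L$ for $v<0$. By the Cauchy--Schwarz inequality, $f_V$ is continuous in $x$ with values in $L^1$, and both bounds above hold with $L^1$ in place of $L^2$.

The map that sends $V$ to the solution of \eqref{eq:poisson} with $n=\int f_V\ud v$ thus takes values within $C\delta$ of $V_0$ and has Lipschitz constant $C\delta$. For small $\delta$ it is a contraction of the ball.
\end{proof}

\end{document}
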